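# Basquin's law in flawed beam networks with unrestricted crack paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fatigue life of periodic planar networks of elastic beams that break by the damage accumulation and healing rule of Carmona, Kun, Andrade and Herrmann. Load redistribution is exact, and cracks may turn, branch and nucleate anywhere. We prove a bound on the speed at which damage spreads from a flaw of any shape. At low loads it yields Basquin's law, with a crossover from exponent 1 (bending) to exponent 2 (stretching). The constants are independent of the sample size and of the size and shape of well separated flaws. For a general damage exponent $\gamma$, flaws of radius $a$ shorten the life by at most a constant factor if $\gamma<2$, a logarithm if $\gamma=2$, and a factor of order $a^{\gamma/2-1}$ if $\gamma>2$. Healing on a time scale $\tau$ gives a fatigue limit at least of order $\tau^{-1/\gamma}a^{-1/2}$. An explicit fuse network attains these bounds.

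## I. Introduction

A solid loaded below its strength can still fail after a finite time. Over a wide range of loads this lifetime follows Basquin's law, $t_f\sim\sigma^{-\gamma}$ [1]. Real specimens contain flaws, near which the stress far exceeds the applied load. It is therefore not evident that the law should have a prefactor characteristic of the material.

Asphalt is a practical example in which healing also matters. Carmona, Kun, Andrade and Herrmann [2] simulated it as a network of beams that accumulate damage and forget it over a time $\tau$. They found Basquin exponents between 1.1 and 2.0, depending on the stretching and bending thresholds. They also argued that the fatigue limit scales as $\sigma_l\sim\tau^{-1/\gamma}$.

Later analyses simplify either the redistribution of load or the crack geometry. Under equal load sharing, where there is no stress concentration, the Basquin exponent equals the damage exponent [3]. For cracks confined to a line, calculations and simulations reveal a critical damage exponent $\gamma=2$ and give the Paris exponents with and without healing [4–6]. Multiple cracks are treated there numerically or as independent. Curtin and Scher had found the same critical value in a stochastic model, by an approximate theory supported by simulations [7]. A rigorous lower bound on the lifetime is known in continuum creep damage, but only for smooth bodies without notches [8]. We know of no proof of a flaw-independent Basquin law in an elastic network whose cracks choose their own paths.

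In this paper we give such a proof. For the breaking rule of Ref. [2], and under the conditions of Theorem 2, we show that

$$
t_f\asymp\frac{1}{f_0\,[(\sigma/\sigma_s)^2+\sigma/\sigma_b]} .\tag{1}
$$

Here $f_0$ is the memory factor, and $\sigma_s,\sigma_b$ are proportional to the two breaking thresholds. The symbol $\asymp$ means equality up to constant factors, which do not depend on the sample size or the flaws. Theorems 1 and 3 determine the worst effect of flaws for every damage exponent.

The difficulty is that the inverse square root law for the stress near a crack fails for general broken sets, as a thin ligament between two cracks shows. We prove that it holds along the history of one suitably chosen beam, which is enough. The strategy is related to Kesten's growth bound for connected aggregates [9], and to Losev and Smirnov's use of accumulated capacity increments in place of a pointwise estimate [10]. The monotonicity of the released energy has also been used to study continuous crack paths [11]. Our argument needs neither connected cracks nor a maximum principle.

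## II. Model

The material is a connected periodic planar network of straight, rigidly jointed elastic beams. Its square unit cell is arbitrary and may contain, for example, a Voronoi mesh. The sample has $L\times L$ cells and periodic boundary conditions. We write $D(x,r)$ for the set of beams $e$ whose midpoints $x_e$ lie within distance $r$ of $x$.

The stress $s_e$ of a beam consists of the force and the moment about $x_e$ that it transmits. We use the energy norm, so that $|s_e|^2$ is twice the elastic energy of the beam. We set $\|s\|_D^2=\sum_{e\in D}|s_e|^2$, and omit $D$ for the whole sample. An *equilibrium field* balances forces and moments at every node. Let $S$ be the space of equilibrium fields with zero mean stress. It contains every equilibrium field supported in a disc that does not wrap around the sample.

A constant nonzero mean stress is applied. The intact sample then carries a periodic field $s^0\perp S$, and we measure the load by $\sigma=\max_e|s^0_e|$. When a set $B$ of beams is broken, the stress $s$ is the field of least norm in $s^0+S$ that vanishes on $B$. Hence

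$$
s\perp Z_B,\qquad Z_B=\{z\in S:\ z=0\text{ on }B\}.\tag{2}
$$

The lifetime $t_f$ is the first time at which no such field exists. Inertia and contact between crack faces are neglected.

As in Ref. [2], a beam breaks when

$$
q_e(t)=p_e(t)+f_0\int_0^t e^{-(t-t')/\tau}p_e(t')\,dt'\tag{3}
$$

reaches its threshold $q_e^{th}$. The value $\tau=\infty$ is allowed. Beams are removed one at a time and the stress is recomputed after each removal. If several qualify, any order is allowed. We consider the rule of Ref. [2] and the pure power law with $\gamma>0$:

$$
p=\Big(\frac{\varepsilon}{\varepsilon_{th}}\Big)^2+\frac{\max(|\theta_1|,|\theta_2|)}{\theta_{th}},\tag{4a}
$$

$$
p=(|s|/\sigma_0)^\gamma .\tag{4b}
$$

The strain $\varepsilon$ and the end angles $\theta_{1,2}$, measured from the chord, are linear in $s_e$. Both rules therefore satisfy

$$
p\le\sum_\gamma u_\gamma\,(|s|/\sigma)^\gamma,\qquad u:=\sum_\gamma u_\gamma .
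$$

For (4a) the terms are $u_2=(\sigma/\sigma_s)^2$ and $u_1=\sigma/\sigma_b$, with $\sigma_s\propto\varepsilon_{th}$ and $\sigma_b\propto\theta_{th}$. For (4b) there is one term, $u=(\sigma/\sigma_0)^\gamma$. We also allow fuse networks with rule (4b), in which $s_e$ is a current.

The *flaws* are discs $D(x_i,a)$, where $a\ge a_0$ is an integer. Inside them any beams may be missing and the thresholds are arbitrary. Outside them all beams are initially intact and have arbitrary thresholds $q_e^{th}\ge1$. We assume that the flaws have a *clearance* $R\ge2a$, meaning that

$$
R\le\eta L,\qquad \sum_{j\ne i}\frac{R^2}{|x_i-x_j|^2}\le\eta^2\quad\text{for all } i.\tag{5}
$$

This allows a number of flaws of order $L^2/(R^2\ln L)$.

The small constant $\eta$, the large constant $a_0$ and the generic constants $c,C>0$ depend only on the unit cell and the exponents. In hypotheses, $c$ is sufficiently small and $C$ sufficiently large.

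## III. Results and Discussion

### A. Fracture development

Call an equilibrium field *regular* in $D$ if it is orthogonal to every field of $S$ supported in $D$. We first need lattice versions of two classical elliptic estimates.

**Lemma 1.**

(a) For $a_0\le r\le L/10$ there is a linear map $T$ from equilibrium fields to $S$ such that $Tv=v$ on $D(x,r)$, $Tv=0$ outside $D(x,2r)$, and $\|Tv\|\le C\|v\|_{D(x,2r)}$.

(b) If $v$ is regular in $D=D(x_e,r)$ and $r\le L$, then $|v_e|\le C\|v\|_D/r$.

*Proof.* The moment about a point $y$ of the load carried by a beam is an affine function of $y$. At each node these functions sum to zero, with orientation signs. In a disc that does not wrap around the sample, we can therefore attach an affine function $U_\phi$ to each face $\phi$, so that every beam carries the difference of the functions on its two sides. Conversely, every such assignment generates an equilibrium field. This is the discrete Airy function.

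Choose points $y_\phi$ in the faces periodically, and put $g_\phi=\nabla U_\phi$ and $h_\phi=U_\phi(y_\phi)$. Across a beam $e$, $g$ jumps by $O(|v_e|)$ and $h$ by $O(|v_e|+|g_\phi|)$. Let $D$ be the disc of radius $2r$ in (a) or $r$ in (b). Subtract a common affine function so that $g$ and $h$ have zero mean in the concentric disc of $9/10$ the radius. On that disc, two applications of the Poincaré inequality on the dual graph give

$$
\|g\|\le Cr\|v\|_D,\qquad \|h\|\le Cr^2\|v\|_D .\tag{6}
$$

Given a smooth cutoff $\chi$, replace $U_\phi$ by the affine function tangent to $\chi U_\phi$ at $y_\phi$. By Taylor's formula the resulting field is

$$
\chi(x_e)v_e+O\big(\chi_1|v_e|+(\chi_1+\chi_2)|g_\phi|+\chi_2|h_\phi|\big).\tag{7}
$$

Here $\phi$ borders $e$, and $\chi_k$ bounds the $k$th derivatives of $\chi$ near $e$. Take $\chi=1$ up to radius $5r/4$ and $\chi=0$ beyond $3r/2$, with $\chi_k\le Cr^{-k}$. Equations (6) and (7) then prove (a).

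Statement (b) is trivial for bounded $r$, and by shrinking the disc we may assume $r\le L/10$. Let $v'$ be the difference between $v$ and its translate by one period. It is regular in the disc of radius $r-1$, and its Airy data $g',h'$ are the corresponding differences of $g,h$. Thus

$$
\|v'\|+\|g'\|+\|h'\|/r\le C\|v\|_D .
$$

Apply (7) to $v'$ with $\chi=\zeta^4$, where $\zeta$ falls smoothly from 1 at radius $r/2$ to 0 at $3r/4$. Then $\chi_k\le C(\zeta^2+r^{-2})r^{-k}$. The field (7) is orthogonal to $v'$, so

$$
\|\zeta^2v'\|^2\le C\big(\|\zeta^2v'\|+r^{-2}\|v\|_D\big)\,\|v\|_D/r .
$$

First differences of $v$ therefore have norm at most $C\|v\|_D/r$ in the disc of radius $r/2$. Repeating the argument bounds second differences by $C\|v\|_D/r^2$ in the disc of radius $r/5$.

Finally, any function $F$ on an $l\times l$ lattice square containing 0 satisfies

$$
|F(0)|\le\|F\|/l+\|\nabla_1F\|+\|\nabla_2F\|+l\|\nabla_1\nabla_2F\| .
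$$

This follows by applying $|F(0)|\le l^{-1}\sum|F|+\sum|\nabla F|$ in each variable. Take for $F$ the values of $v$ on the translates of $e$, with $l\asymp r$. This proves (b).

For a fuse network the same proof applies with one number per face, the stream function. It plays the role of $g$, and $h$ is absent. ∎

Next we control the stress away from the damaged regions.

**Lemma 2.** Let $B=\bigcup_iB_i$, with $B_i\subset D(x_i,r_i)$ and $a\le r_i\le R$. Then the sample has not failed, and

(a) $|s_e|\le C\sigma$ whenever $|x_e-x_i|\ge3r_i/2$ for all $i$;

(b) $\|s\|_{D(x_i,4r_i)}\le C\sigma r_i$ for all $i$.

*Proof.* Let $T_i$ be the map of Lemma 1(a) for $D(x_i,r_i)$. The field $s^0-\sum_iT_is^0$ vanishes on $B$, so the sample has not failed.

Let $V_i$ be the orthogonal complement of $Z_{B_i}$ in $S$. A field $w\in V_i$ is regular in every disc that avoids $B_i$. We claim that

$$
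|w_e|\le\frac{Cr_i\|w\|}{|x_e-x_i|^2}\qquad\text{if }|x_e-x_i|\ge3r_i/2 .\tag{8}
$$

For $4r_i\le d\le L$, let $\tilde w$ be the restriction of $w$ to the exterior of $D(x_i,d)$. Its orthogonal projection $z$ onto $S$ is regular in $D(x_i,d)$. Lemma 1(b) gives $\|z\|_{D(x_i,2r_i)}\le C(r_i/d)\|\tilde w\|$. Since $z-T_iz\in Z_{B_i}$,

$$
\|\tilde w\|^2=\langle w,z\rangle=\langle w,T_iz\rangle\le C(r_i/d)\|w\|\,\|\tilde w\| .
$$

Take $d=|x_e-x_i|/2$ and apply Lemma 1(b) in $D(x_e,d/2)$. This proves (8) at distances of at least $8r_i$. At smaller distances, Lemma 1(b) in $D(x_e,r_i/3)$ gives (8) directly.

By (2), $s^0-s\in S$ is orthogonal to $\bigcap_iZ_{B_i}$. Hence $s^0-s=\sum_iw_i$ with $w_i\in V_i$. Put

$$
v_i=s^0-\sum_{j\ne i}w_j,\qquad A=\max_i\ \max_{e\in D(x_i,4r_i)}|(v_i)_e| .
$$

On $B_i$ we have $w_i=v_i$. Therefore $\|w_i\|^2=\langle w_i,T_iv_i\rangle$, and $\|w_i\|\le Cr_iA$. Equations (5) and (8) give $A\le\sigma+C\eta^2A$, so $A\le2\sigma$. Statement (b) follows from $s=v_i-w_i$.

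Equation (8) also gives $|s_e|\le\sigma+C\sigma\sum_jr_j^2/|x_e-x_j|^2$. If $x_i$ is the center nearest to $e$, its term is at most 1. The other centers satisfy $|x_e-x_j|\ge|x_i-x_j|/2$ and contribute at most $4\eta^2$. This proves (a). ∎

We now come to the central estimate. Fix a center $x=x_i$ and an integer $\rho$ with $a\le\rho\le R/2$, and let $D=D(x,8\rho)$. For each integer $n\in[\rho,2\rho]$, let $e_n$ be the first beam of $D\setminus D(x,n)$ to break, and let $t_n$ be its breaking time. The *doubling time* is $\Delta=t_{2\rho}-t_\rho$.

**Proposition.** Suppose that $e_{2\rho}$ exists and lies in $D(x,3\rho)$, and that $\|s\|_D\le C\sigma\rho$ until it breaks. Then

$$
1\le C\sum_\gamma u_\gamma\Big[\rho^{\gamma/2}+f_0\min(\tau,t_{2\rho})+f_0F_\gamma\Big],\tag{9}
$$

where

$$
F_\gamma=\sum_{k=1,2,4,\ldots\le\rho}\Big(\frac\rho k\Big)^{\gamma/2}\min\Big(\tau,\frac{k\Delta}{\rho}\Big).
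$$

*Proof.* **Step 1: separating the flaw from its surroundings.** Let $S_D$ consist of the fields of $S$ supported in $D$. In this proof $B$ denotes the broken beams of $D$. Let $P_B$ be the orthogonal projection onto the complement of $Z_B\cap S_D$ in $S_D$. These projections increase with $B$, and their ranges consist of fields regular in $D\setminus B$. Let $T$ be the map of Lemma 1(a) for $D(x,2\rho)$.

At any stage before $e_{2\rho}$ breaks, write $s=v-w$ with $w\in S_D$ and $v\perp S_D$. Then $v$ is regular in $D$, and $\|v\|_D\le\|s\|_D\le C\sigma\rho$. By (2), $w$ is orthogonal to $Z_B\cap S_D$. Moreover, $w=v=Tv$ on $B$. Hence

$$
s=v-P_BTv .\tag{10}
$$

The field $v$ changes with time, also because of breaking far away.

**Step 2: a monotone energy.** To handle all possible $v$ at once, take an orthonormal basis $v^1,v^2,\ldots$ of the restrictions to $D$ of fields regular in $D$. By Lemma 1(b), evaluation at a beam $e\in D(x,4\rho)$ has norm at most $C/\rho$ on this space. There are at most three stress components, so $\sum_j|v^j_e|^2\le C/\rho^2$. Summing over these beams and using Lemma 1(a) gives

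$$
E^*:=\sum_j\|Tv^j\|^2\le C .
$$

Let $B_n\subset D(x,n)$ be the broken set just before $e_n$ breaks. Put $P_n=P_{B_n}$ and $E_n=\sum_j\|P_nTv^j\|^2$. Then $E_n$ is nondecreasing and at most $E^*$. If $B_m\subset B\subset B_{m'}$, then $P_B-P_m$ is a projection dominated by $P_{m'}-P_m$. Expanding $v$ in the basis and applying the Cauchy–Schwarz inequality gives

$$
\|(P_B-P_m)Tv\|^2\le(E_{m'}-E_m)\,\|v\|_D^2 .\tag{11}
$$

**Step 3: choosing a beam.** We use a discrete form of Riesz's rising sun argument. Set

$$
H_n=E_n/E^*+(t_n-t_\rho)/\Delta,
$$

omitting the second term if $\Delta=0$. Both terms are nondecreasing and lie in $[0,1]$. Choose $n\in[\rho,2\rho]$ to minimize $H_n-4n/\rho$. Comparison with $2\rho$ shows that $n\ge3\rho/2$. Comparison with $n-k$ gives

$$
E_n-E_{n-k}\le\frac{Ck}{\rho},\qquad t_n-t_{n-k}\le\frac{4k\Delta}{\rho}\qquad(0\le k\le\rho/2).\tag{12}
$$

Put $e=e_n$. This beam lies in $D(x,3\rho)$, because it either equals $e_{2\rho}$ or breaks before it. Its distance from $B_{n-k}$ exceeds $k$.

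**Step 4: the stress history of $e$.** Let $k_0$ be the largest power of 2 not exceeding $\rho/2$. At stages with $B\subset B_{n-k_0}$, both terms in (10) are regular in $D(x_e,k_0)$. Lemma 1(b) then gives $|s_e|\le C\sigma$.

Every later stage before $e$ breaks satisfies $B_{n-k}\subsetneq B\subset B_{n-\lfloor k/2\rfloor}$ for some $k\in\{1,2,4,\ldots,k_0\}$. At such a stage write

$$
P_B=P_{n-k_0}+\sum_{l=k,2k,\ldots,k_0/2}(P_{n-l}-P_{n-2l})+(P_B-P_{n-k}),
$$

and apply each term to $Tv$.

- The first term contributes at most $C\sigma$ at $e$, as does $v$ itself.
- The term with index $l$ is regular in $D(x_e,l)$. By (11) and (12) its norm is at most $C\sigma\sqrt{\rho l}$. By Lemma 1(b) it contributes at most $C\sigma\sqrt{\rho/l}$.
- The last term has norm at most $C\sigma\sqrt{\rho k}$. For $k\ge2$ it is regular in $D(x_e,k/2)$. For $k=1$ we bound its value by its norm. In both cases it contributes at most $C\sigma\sqrt{\rho/k}$.

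Summing the geometric series yields

$$
|s_e|\le C\sigma\sqrt{\rho/k}.\tag{13}
$$

The stages with index $k$ lie in the time interval $[t_{n-k},t_n]$. By (12) they last at most $4k\Delta/\rho$.

The memory kernel in (3) has integral at most $\min(\tau,\delta)$ over any set of duration $\delta$. Inserting these stress bounds in $q_e(t_n)\ge1$ gives (9). ∎

The three terms in (9) describe immediate breaking, background ageing and ageing ahead of the moving front. Summing geometric series gives

$$
F_\gamma\le C\Delta\,\Psi_\gamma(\rho),\qquad
\Psi_\gamma(\rho)=\begin{cases}1,&\gamma<2,\\ \ln\rho,&\gamma=2,\\ \rho^{\gamma/2-1},&\gamma>2.\end{cases}\tag{14}
$$

Using also the cutoff $\tau$ in $F_\gamma$, we obtain

$$
F_\gamma\le C\tau\rho^{\gamma/2}\quad(\text{all }\gamma),\qquad
F_\gamma\le C\tau(\Delta/\tau)^{\gamma/2}\quad(\gamma<2).\tag{15}
$$

For the last bound, split the sum at $k\Delta/\rho=\tau$. Its terms decrease geometrically on both sides.

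### B. Macroscopic time evolution

We now add up the doubling times. Sums over $\rho$ run through $a,2a,4a,\ldots\le R/2$. The following Griffith-type condition excludes immediate rupture within the clearance:

$$
\sum_\gamma u_\gamma R^{\gamma/2}\le c .\tag{16}
$$

**Theorem 1.** The following bounds hold for all flaws and thresholds allowed in Sec. II.

(i) Under (16), for every $\tau$,

$$
t_f\ge\frac c{f_0}\min\Big\{\frac1u,\ \sum_\rho\frac1{\sum_\gamma u_\gamma\Psi_\gamma(\rho)}\Big\}.
$$

(ii) For rule (4b) with $\gamma<2$, if (16) holds and $\lambda:=f_0\tau u\le c$, then

$$
t_f\ge c\,\tau\lambda^{-2/\gamma}\ln(R/a).
$$

(iii) If $(1+f_0\tau)\sum_\gamma u_\gamma a^{\gamma/2}\le c$, then $t_f=\infty$.

*Proof.* Let $t^*$ be the time of the first break outside all the discs $D(x_j,R)$. Lemma 2 gives $t_f\ge t^*$, so we may assume $t^*<\infty$. Suppose that (16) holds and that

$$
f_0u\min(\tau,t^*)\le c .\tag{17}
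$$

Up to time $t^*$, a beam whose stress has stayed below $C\sigma$ has $q_e\le Cu[1+f_0\min(\tau,t^*)]<1$. If it lies outside the flaws, it cannot break. By Lemma 2(a), the break defining $t^*$ therefore occurs within $3R/2$ of some center $x_i$.

Fix $\rho$, and consider the first beam to break in $D(x_i,4R)\setminus D(x_i,2\rho)$. It breaks no later than the beam defining $t^*$. Until then, Lemma 2 applies with $r_i=2\rho$ and $r_j=R$ for $j\ne i$. Part (a) forces this beam to lie in $D(x_i,3\rho)$. Part (b) supplies the remaining hypothesis of the Proposition.

By (16) and (17), the first two terms of (9) are small. Hence, for every $\rho$,

$$
f_0\sum_\gamma u_\gamma F_\gamma\ge c .\tag{18}
$$

The intervals $[t_\rho,t_{2\rho}]$ are consecutive, so $t^*$ is at least the sum of the doubling times.

For (i), either (17) fails, in which case $t^*\ge c/(f_0u)$, or (18) and (14) bound each doubling time from below.

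For (ii), condition (17) holds automatically. Equations (18) and (15) give $\Delta\ge c\tau\lambda^{-2/\gamma}$ for each of the $\lfloor\log_2(R/a)\rfloor$ doublings.

For (iii), replace $R$ by $2a$, which preserves (5). Both (16) and (17) then hold, and the first bound in (15) contradicts (18). Thus $t^*=\infty$. ∎

Table I lists the resulting bounds for the pure power law.

**Table I.** Lifetime bounds for rule (4b). The first four rows assume (16).

| Regime | Lower bound on $t_f$ |
|---|---|
| $\gamma<2$ | $c/(f_0u)$ |
| $\gamma=2$ | $c\min\{1,\ln(\ln R/\ln a)\}/(f_0u)$ |
| $\gamma>2$ | $c\,a^{1-\gamma/2}/(f_0u)$ |
| $\gamma<2$, $\lambda\le c$ | $c\,\tau\lambda^{-2/\gamma}\ln(R/a)$ |
| $(1+f_0\tau)\,u\,a^{\gamma/2}\le c$ | $\infty$ |

An upper bound follows from equilibrium alone. Call the load *mixed* if no periodic equilibrium field with the applied mean stress is free of stretching, and none is free of bending. An example is the square lattice under a stress with both normal and shear components in the lattice axes. Let $\bar q$ be the average threshold over all beams.

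**Theorem 2 (Basquin's law).** Assume one of the following:

- rule (4a), a mixed load, clearance $R=a^2$, and $\sigma a\le c\min(\sigma_s,\sigma_b)$;
- rule (4b) with $1\le\gamma<2$, clearance $R=2a$, and $\sigma\sqrt a\le c\,\sigma_0$.

If $f_0\tau u\ge C\bar q$, in particular if there is no healing, then

$$
\frac{c}{f_0u}\le t_f\le\frac{C\bar q}{f_0u}.
$$

Here $C$ may also depend on the direction of the applied stress.

*Proof.* In both cases (16) holds. For (4b) the lower bound is Theorem 1(i). For (4a) the sum in Theorem 1(i) has at least $c\ln a$ terms, each at least $1/(u_1+2u_2\ln a)$. It is therefore at least $c/u$.

For the upper bound, average the stress at any time $t<t_f$ over all translations. The result is a periodic equilibrium field with the applied mean stress. Such fields form a finite-dimensional affine space.

For a mixed load, the linear maps $s\mapsto\varepsilon$ and $s\mapsto\theta$ do not vanish on this space, so their norms are at least $c\sigma$ there. For (4b) we use instead that the norm of the field itself is at least $c\sigma$. Since $p$ is convex, Jensen's inequality shows in both cases that the average of $p_e(t)$ over all beams is at least $cu$. Broken beams count with $p_e=0$.

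The memory term of a beam never exceeds its threshold, and it only decays after the beam breaks. Averaging it over beams gives

$$
c\,f_0\tau u\,(1-e^{-t/\tau})\le\bar q\qquad(t<t_f).\tag{19}
$$

The upper bound follows from $-\ln(1-y)\le2y$ for $0\le y\le1/2$. ∎

For bounded $\bar q$ this proves Eq. (1). The exponent changes from 1 to 2 near the load $\sigma_\times=\sigma_s^2/\sigma_b$, and $\sigma_\times/\sigma_s\propto\varepsilon_{th}/\theta_{th}$. The exponents 1.1, 1.4, 1.6, 1.8 and 2.0 reported in Ref. [2] belong to ratios $\varepsilon_{th}/\theta_{th}=0.57$, $0.15$, $0.086$, $0.038$ and $0.029$, with angles in radians. Their ordering is consistent with reading them as effective slopes across this crossover.

Let $\sigma_l$ be the infimum of the loads with finite lifetime. Theorem 1(iii) and Eq. (19) bound it on both sides. For rule (4a) with a mixed load, put $m(y)=\min(\sigma_sy^{-1/2},\sigma_by^{-1})$. Then

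$$
c\,a^{-1/2}\,m(1+f_0\tau)\le\sigma_l\le C\,m(f_0\tau/\bar q).\tag{20}
$$

For bounded $a$ and $\bar q$, and $f_0\tau\ge1$, this establishes the scaling of the fatigue limit proposed in Ref. [2], with exponent $\gamma=1$ or $2$ according to the dominant mode.

It remains to show that the dependence on $a$ cannot be improved. A straight crack suffices. Its growth rates are those expected from Refs. [4,6], and we derive them from the exact lattice currents.

**Theorem 3.** Take a square fuse network with rule (4b), vertical mean current and $R=\eta L\ge2a$. Let only the vertical bonds of one row be breakable, with thresholds 1, and remove $2a$ consecutive ones. Then, up to constant factors:

- for $\tau=\infty$, the lifetime is at most the bound in the first three rows of Table I;
- for $Ca^{-\gamma/2}\le\lambda\le1$, it is at most $\tau\lambda^{-2/\gamma}\ln(R/a)$;
- $\sigma_l\asymp\sigma_0(1+f_0\tau)^{-1/\gamma}a^{-1/2}$.

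*Proof.* **Currents on the row.** Measure currents in units of $\sigma$, and put $\omega(k)=4\sin^2(k/2)$. The projection onto $S$ acts on vertical currents by the Fourier multiplier $\omega(k)/[\omega(k)+\omega(k')]$, taken to be 0 at the origin. Here $k$ runs along the row. Averaging over $k'$ gives an operator $I-K$ on the row, whose multiplier is at most $C|k|$.

For $k'\ne0$, the contribution to $K$ is the probability kernel $\tanh(\mu/2)e^{-\mu|j|}$ wrapped around the row, where $\sinh(\mu/2)=|\sin(k'/2)|$. For $k'=0$ it is the uniform kernel. Thus $K$ is a symmetric probability kernel. The terms with $\pi/(2j)\le k'\le\pi/j$ give $K(j)\ge c/j^2$ for $1\le j\le L/2$.

Let a proper subset $B$ of the row be broken. By (2), $s^0-s$ is the projection onto $S$ of a field $\xi$ supported on $B$. The condition $s=0$ on $B$ gives $\xi=G_B\mathbf 1$, where $G_B=\sum_{j\ge0}K_B^j$ and $K_B$ is the restriction of $K$ to $B$. Intact bonds of the row carry $1+K\xi$. This current is at least 1 and increases with $B$.

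For $B=[1,n]$ with $n\le L/2$, write $\xi_n$ and $G_n$. Let $\kappa_n$ be the current at $n+1$, with $\kappa_0=1$, and put $W_n=\sum_y\xi_n(y)$. Subtracting the equations for consecutive $n$ gives the Levinson recursion

$$
\xi_n-\xi_{n-1}=\kappa_{n-1}G_n(\cdot,n),\qquad W_n-W_{n-1}=\kappa_{n-1}^2G_n(n,n).
$$

Since $G_n(n,n)$ counts the visits of a random walk to $n$ before it leaves $B$, we have $1\le G_n(n,n)\le1/K(1)$. As $\kappa_n$ increases, $W_n\le Cn\kappa_{n-1}^2$.

On the other hand, $W_n\ge(\sum\varphi)^2/\langle\varphi,(I-K)\varphi\rangle$ for every nonzero $\varphi$ supported in $B$. For a tent function of height 1, the denominator is at most $C\|\varphi\|\|\nabla\varphi\|\le C$. Hence $W_n\ge cn^2$ and $\kappa_{n-1}\ge c\sqrt n$.

For $d\le n/2$, the recursion, translation invariance and the monotonicity of $G$ now give

$$
\xi_n(n+1-d)\ge c\sqrt n\sum_{j=0}^{d-1}G_d(d-j,d)=c\sqrt n\,\xi_d(d)\ge c\sqrt{nd}.
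$$

Sum this against $K$ over $d\le r$. We find that an intact bond at distance $r\le n$ from a run of $n$ broken bonds carries

$$
s\ge c\sqrt{n/r}.\tag{21}
$$

For $r>n/2$ this follows instead from $s\ge1$. Monotonicity extends (21) to longer runs and to any additional breaks.

**Growth without healing.** The bound $s\ge1$ gives $t_f\le1/(f_0u)$ for every $\gamma$. For $\gamma>2$, Eq. (21) shows that a run of length $n$ grows within time $C/(f_0un^{\gamma/2})$. Summing over $n\ge2a$ gives the third row of Table I.

For $\gamma=2$, start from a run of length $n$ and put $\delta_i=C/[f_0un\ln(i+2)]$. We claim that, for $j\le n$, the $j$th bond ahead breaks within time $\delta_0+\cdots+\delta_{j-1}$. If the claim holds for the preceding bonds, then by (21) the $j$th would otherwise accumulate damage at least

$$
c\,f_0un\,\delta_{j-1}\sum_{r=1}^j\frac1r\ge1 .
$$

The run therefore doubles within time $C/(f_0u\ln n)$. Summing over doublings gives the second row.

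**Growth with healing.** For $Ca^{-\gamma/2}\le\lambda\le1$, take $r=\lfloor c\,n\lambda^{2/\gamma}\rfloor\ge1$. By (21), the next $r$ bonds have $f_0\tau p\ge2$, so they break within time $\tau$. The run grows by a factor $1+c\lambda^{2/\gamma}$ in each such interval, which proves the second assertion.

The lifetime is also finite if $\lambda>1$, since $s\ge1$, and if $ua^{\gamma/2}\ge C$, by immediate breaking. Together with Theorem 1(iii), this determines $\sigma_l$. ∎

The fourth row of Table I is proportional to $\sigma^{-2}$ for every $\gamma<2$. With healing, a flawed sample can therefore show Basquin exponent 2 in a window above its fatigue limit, even though its damage exponent is smaller.

## IV. Conclusions

We have proved Basquin's law for a beam network with exact load redistribution, the breaking rule of Ref. [2] and no restriction on crack paths. The main tool is the bound (9) on the time a flaw needs to double its radius. It rests on the orthogonality of successive stress redistributions and on the regularity of the stress in intact regions.

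The exponent $\gamma=2$, previously identified for straight cracks and in approximate theories, marks the limit of flaw tolerance for arbitrary crack patterns. Below it, no flaw satisfying our hypotheses shortens the life by more than a constant factor. Above it, some flaws do. The fatigue limit behaves differently, since it can fall as $a^{-1/2}$ for every $\gamma$.

The results concern quasi-static periodic networks without crack-face contact. The constants are not optimized, and sharpness in $a$ is shown for the fuse network. Condition (5) excludes a fixed positive density of arbitrarily weak beams as $L\to\infty$. That case, which includes the stochastic model of Ref. [7], is not settled here.
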